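\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\bf MULTIPLE-PRECISION EXPONENTIALS}\\[2ex]
{\bf FROM UNIT FRACTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
The usual proof that $\exp$ and $\sin$ can be evaluated to $n$ bits in time
$O(M(n)\log^2 n)$ cuts the argument into blocks of digits. We give a simpler
proof, in which the argument is written greedily as a sum of fractions $1/a$.
The series for $\exp(1/a)$ is a numeral in the radices $a,2a,3a,\ldots$, so
summing it is merely a radix conversion, and a single integer controls both
the truncation error and the size of the numbers involved.
\end{quote}

\section{Introduction}

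Brent [1] showed that the exponential and the sine are harder than
multiplication by at most a factor of order $\log^2 n$, where $n$ is the number
of bits wanted. This is Theorem~6.2 of [1], the principal new upper bound of
that paper. His method, now called the bit-burst algorithm, splits the argument
into $O(\log n)$ blocks of digits and sums a Taylor series for each block by
divide and conquer. For later treatments see Karatsuba [7], Haible and
Papanikolaou [4], Brent and Zimmermann [3, \S4.9] and Yakhontov [12]. The
arithmetic-geometric mean saves a factor $\log n$, at the price of a good deal
more analysis; see Brent [2] and Newman [10].

We keep Brent's plan of $O(\log n)$ short summands, but change the summands.
The easiest case in [1] is the computation of $e$, which is treated there as a
radix conversion. We observe that the general case reduces to this one if the
argument is expanded in unit fractions by the greedy rule of Fibonacci and
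Sylvester [11]. No result of [1] is used in the proof.

The model is that of [1]. Time is counted on a multitape Turing machine, and
floating-point numbers have an $n$-bit binary fraction and an exponent of fixed
length. We write $t_n(f)$ for the worst-case time needed to find $f(x)$, with
relative error $O(2^{-n})$, when $x$ is such a number in a fixed finite
interval. Integers of at most $n$ bits can be multiplied exactly in time
$M(n)$. As usual $M$ is nondecreasing, and we make Brent's hypothesis that
\begin{equation}\label{reg}
2M(n)\le M(2n)
\end{equation}
for all sufficiently large $n$.

Section 2 records two standard facts about arithmetic, with their proofs. In
Section 3 we evaluate the exponential of a unit fraction, and in Section 4 we
deduce Brent's theorem. Section 5 compares the argument with earlier ones.

Throughout, $N=Kn$ for a fixed positive integer $K$, $\eps=2^{-N}$, and $\omega$
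is one of $\pm1,\pm i$. An {\it $N$-place number\/} is one whose real and
imaginary parts are integer multiples of $\eps$. Implied constants may depend on
$K$, on the interval and on the multiplication algorithm.

\section{Multiplication and division}

\begin{lemma}\label{mul}
If $1\le s=O(n)$, integers of at most $s$ bits can be multiplied in time
$O(sM(n)/n)$.
\end{lemma}

{\bf Proof.} Bounded $s$ is trivial, since $n=O(M(n))$. If $s$ is large and
$s\le n$, choose $r$ with $n/2<2^rs\le n$. Then (\ref{reg}) gives
$M(s)\le2^{-r}M(n)\le2sM(n)/n$. If $s>n$, cut the operands into a bounded number
of $n$-bit pieces.

We can afford to divide by Newton's method in its crudest form, with every step
at full precision.

\begin{lemma}\label{div}
If $u$ and $v>0$ are integers of $O(n)$ bits, then $\lfloor u/v\rfloor$ and
$\lceil u/v\rceil$ can be found in time $O(M(n)\log n)$.
\end{lemma}

{\bf Proof.} Write $v=2^\ell\beta$ with $\frac12\le\beta<1$, and take a positive
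integer $L=O(n)$ with $|u|\le2^L$. Starting from $w=1$, repeatedly replace $w$
by $w(2-\beta w)$, rounded up to a multiple of $2^{-L}$. The residual
$\delta=1-\beta w$ starts in $(0,\frac12]$, and each step replaces it by
$\delta^2-\theta$ with $0\le\theta<2^{-L}$. After $j$ steps, therefore,
$|\delta|\le\max(2^{-2^j},2^{-L})$. After $\lceil\log_2L\rceil$ steps the number
$uw/2^\ell=(1-\delta)u/v$ is within $1$ of $u/v$, and computing a remainder
settles the floor and the ceiling.

\section{Exponentials of unit fractions}

A {\it numeral\/} is a list of pairs $(d_1,b_1),\ldots,(d_k,b_k)$, in which the
radices $b_j$ are integers and the digits $d_j$ are Gaussian integers with
$|d_j|\le b_j-1$. Its {\it length\/} is the total number of bits in its radices,
and its {\it value\/} is
\[
\frac{d_1}{b_1}+\frac{d_2}{b_1b_2}+\cdots+\frac{d_k}{b_1b_2\cdots b_k}\;.
\]
Two adjacent pairs may be merged by the rule
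\begin{equation}\label{merge}
(d,b),\ (d',b')\ \longrightarrow\ (db'+d',\ bb')\;.
\end{equation}
The result is a numeral, since $|db'+d'|\le(b-1)b'+(b'-1)=bb'-1$. It has the
same value and the same product of radices, and its length is no greater.

\begin{lemma}\label{unit}
For any integer $a$ with $2\le a\le2^N$, an $N$-place number $E(a)$ within
$3\eps$ of $\exp(\omega/a)$ can be found in time $O(M(n)\log n)$.
\end{lemma}

{\bf Proof.} The Taylor series of $\exp(\omega/a)-1$ is the infinite numeral
\begin{equation}\label{numeral}
(\omega,a),\ (\omega^2,2a),\ (\omega^3,3a),\ \ldots
\end{equation}
Write it out by repeated addition, and stop as soon as the length reaches $2N$,
say after $k$ pairs. Every radix has at least two bits, so $k\le N$. The last
radix is at most $N2^N<2^{2N}$, so the length is less than $4N$.

A radix of $\ell\ge2$ bits is at least $2^{\ell/2}$, so the product $Q$ of the
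$k$ radices is at least $2^N$. The omitted terms thus contribute at most
$Q^{-1}(\frac12+\frac14+\cdots)\le\eps$.

Now pass along the list, merging the pairs two by two (and copying an odd pair
at the end). By Lemma~\ref{mul}, merging two pairs of combined length $s$ takes
time $O(sM(n)/n)$, so the whole pass takes time $O(M(n))$. After
$\lceil\log_2k\rceil$ passes a single pair $(P,Q)$ remains. Let $E(a)$ be
$1+P/Q$, with its real and imaginary parts rounded down to $N$ places by
Lemma~\ref{div}. The rounding adds less than $2\eps$ to the error.

\section{Upper bounds on $t_n(\exp)$ and $t_n(\sin)$}

The greedy rule subtracts from $x$ the largest unit fraction which does not
exceed it. What remains is less than $x^2$, for if $a=\lceil1/x\rceil$ then
\begin{equation}\label{greedy}
0\le x-\frac1a=\frac{ax-1}{a}<\frac xa\le x^2\;.
\end{equation}

\begin{lemma}\label{abs}
Fix $X>0$. For any $N$-place number $x\in[0,X]$, we can find $\exp(\omega x)$
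with absolute error $O(\eps\log N)$ in time $O(M(n)\log^2n)$.
\end{lemma}

{\bf Proof.} Set $y=1$ and, while $x>0$, repeat the step
\begin{equation}\label{loop}
a\leftarrow\max(2,\lceil1/x\rceil)\;,\qquad
y\leftarrow y\,E(a)\;,\qquad
x\leftarrow x-1/a\;,
\end{equation}
rounding $x$ and both parts of $y$ down to $N$ places. Since $a\ge1/x$, the
number $x$ never becomes negative. While it is positive it is at least $\eps$,
so $a\le2^N$ and Lemma~\ref{unit} applies.

After at most $2X$ steps, each subtracting $\frac12$, we have $x\le\frac12$. By
(\ref{greedy}), $j$ further steps give $x\le2^{-2^j}$, which forces $x=0$ once
$2^j>N$. Hence there are $O(\log N)$ steps.

The quantity $Z=y\exp(\omega x)$ is initially the number we want, and finally
equals $y$. With exact arithmetic it would be constant. In fact a step replaces
it by
\[
\Bigl(y\,\bigl(e^{\omega/a}+O(\eps)\bigr)+O(\eps)\Bigr)\,
e^{\omega(x-1/a)+O(\eps)}\;=\;Z\,(1+O(\eps))+O(\eps)\;.
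\]
In $O(\log N)$ steps, therefore, $Z$ stays bounded and moves by
$O(\eps\log N)$. In particular $y$ stays bounded, so all the operands have
$O(n)$ bits. By Lemmas \ref{mul}, \ref{div} and \ref{unit}, each step takes time
$O(M(n)\log n)$.

\begin{theorem}[Brent]\label{main}
If $M$ satisfies {\rm(\ref{reg})} then, on any fixed finite interval,
\[
t_n(\exp)=O(M(n)\log^2n)\qquad\text{and}\qquad
t_n(\sin)=O(M(n)\log^2n)\;.
\]
\end{theorem}

{\bf Proof.} Truncate $|x|$ to $N$ places and apply Lemma~\ref{abs}, taking
$\omega=\pm1$ for $\exp(x)$ and $\omega=\pm i$ for $\cos(x)+i\sin(x)$, with the
sign of $x$. If $N=2n$ the absolute error is $O(2^{-n})$. So is the relative
error, for $\exp$ on every interval and for $\sin$ on every closed interval
where it does not vanish.

Near a zero of the sine we need only enlarge $N$. We may suppose $x\ge0$. If
$x<2^{-n}$, the answer $x$ is accurate enough. If $2^{-n}\le x\le\pi/2$, then
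$\sin(x)\ge2^{-n-1}$. If $x>\pi/2$, then $x=p/2^n$ for an integer $p$, and the
multiple $m\pi$ nearest to $x$ has $1\le m=O(1)$. Mahler [9] proved that
$|\pi-p/q|>q^{-42}$ for all positive integers $p$ and $q\ge2$. Taking $q=m2^n$
gives $|\sin(x)|\ge\frac12|x-m\pi|\ge c\,2^{-42n}$ for a constant $c>0$. Thus
$N=44n$ suffices in every case.

{\bf REMARK.} Mahler's inequality serves only to give {\it relative\/} accuracy
near the nonzero multiples of $\pi$. That question arises equally for the
bit-burst algorithm, and is not discussed in [1].

\begin{corollary}
Both $t_n(\exp)$ and $t_n(\sin)$ are $O(n\log^3n)$.
\end{corollary}

{\bf Proof.} By Harvey and van der Hoeven [5] we may take $M(n)$ to be a
constant multiple of $n\log(2n)$, which satisfies (\ref{reg}).

{\bf A NUMERICAL EXAMPLE}

For $x=\pi-3$, four greedy steps give
\[
x=\frac18+\frac1{61}+\frac1{5020}+\frac1{128541455}+\rho\;,\qquad
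0<\rho<10^{-17}\;.
\]
With $a=8$, $\omega=1$ and $N=10$, the numeral (\ref{numeral}) is cut off after
four pairs, and the two passes are
\[
(1,8),(1,16),(1,24),(1,32)\ \longrightarrow\ (17,128),(33,768)\
\longrightarrow\ (13089,98304)\;.
\]
Here $1+13089/98304=1.1331481\ldots$, while $\exp(1/8)=1.1331484\ldots$

\section{Comparison with earlier methods}

{\bf THE BIT-BURST METHOD}

The closest earlier proof is Brent's own. A block of digits is a fraction $p/q$
with a long numerator, and this complicates the summation in two ways.

First, the series for $\exp(p/q)$ is not a numeral with small digits. The
divide-and-conquer recursion must carry the powers of $p$ along with the
numerators and denominators of the partial sums; see [4]. When $p=1$ the whole
recursion is the rule (\ref{merge}).

Second, the accuracy of $k$ terms is governed by $k!\,(q/p)^k$, whereas the size
of the integers is governed by $k!\,q^k$. One must choose $k$ to make the first
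large enough, and then show that the second is not too large. This is the
purpose of the condition $p^2\le q$ and of (6.25) and (6.26) in [1]. When $p=1$
the two quantities are the same number $Q$. We simply stop writing when the list
is long enough, and never calculate $k$ or estimate $k!$.

The price is that the summands are found by division, but both proofs need
division anyway. The one loop (\ref{loop}) also handles the sine, negative
arguments and arguments greater than $1$, with no preliminary reduction of the
range. We make no claim that it is faster in practice.

{\bf THE ARITHMETIC-GEOMETRIC MEAN}

The methods of [2] and [10] give $O(M(n)\log n)$, a bound which we do not reach.
They rest on the invariance of an elliptic integral, an asymptotic estimate for
it, fast square roots, and an inversion to obtain $\exp$. The only facts about
$\exp$ used above are its Taylor series and its addition formula.

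{\bf SOURCES OF THE IDEAS}

The rule (\ref{merge}) is Sch\"onhage's method of radix conversion, which Brent
describes and adapts to the mixed-radix expansion of $e$ in [1, \S6].
Lemma~\ref{div} uses the classical Newton iteration, and (\ref{greedy}) is the
classical estimate for Sylvester's expansion [11]. Reciprocals of integers have
long been favoured as arguments in formulas of Machin's type (see, for example,
Johansson [6]), and Lehmer [8] studied a greedy expansion of an arbitrary angle
in their arctangents. What we have not found in the literature is the use of
Sylvester's expansion, in place of blocks of digits, to reduce $\exp$ and $\sin$
at an arbitrary argument to radix conversion.

\section*{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item Brent, R.P. The complexity of multiple-precision arithmetic. In {\it The
Complexity of Computational Problem Solving\/} (edited by R.S.~Anderssen and
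R.P.~Brent). University of Queensland Press, 1976, 126--165. Also
arXiv:1004.3608.
\item Brent, R.P. Fast multiple-precision evaluation of elementary functions.
{\it J.~ACM\/} {\bf 23}, 242--251, 1976.
\item Brent, R.P. and Zimmermann, P. {\it Modern Computer Arithmetic}.
Cambridge University Press, 2011. Also arXiv:1004.4710.
\item Haible, B. and Papanikolaou, T. Fast multiprecision evaluation of series
of rational numbers. In {\it Algorithmic Number Theory}, Lecture Notes in
Computer Science {\bf 1423}. Springer, 1998, 338--350.
\item Harvey, D. and van der Hoeven, J. Integer multiplication in time
$O(n\log n)$. {\it Ann.\ of Math.} {\bf 193}, 563--617, 2021.
\item Johansson, F. Computing elementary functions using multi-prime argument
reduction. arXiv:2207.02501, 2022.
\item Karatsuba, E.A. Fast evaluation of transcendental functions. {\it Problems
Inform.\ Transmission\/} {\bf 27}, 339--360, 1991.
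\item Lehmer, D.H. A cotangent analogue of continued fractions. {\it Duke
Math.~J.} {\bf 4}, 323--340, 1938.
\item Mahler, K. On the approximation of $\pi$. {\it Indag.\ Math.} {\bf 15},
30--42, 1953.
\item Newman, D.J. A simplified version of the fast algorithms of Brent and
Salamin. {\it Math.\ Comp.} {\bf 44}, 207--210, 1985.
\item Sylvester, J.J. On a point in the theory of vulgar fractions. {\it Amer.\
J.~Math.} {\bf 3}, 332--335, 1880.
\item Yakhontov, S.V. Time- and space-efficient evaluation of the complex
exponential function using series expansion. arXiv:1208.2832, 2012.
\end{enumerate}

\end{document}
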